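\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\xh}{x_{\mathrm{h}}}
\newcommand{\rh}{r_{\mathrm{h}}}
\allowdisplaybreaks

\title{Conductivity of strange metals from exact black holes:\\
conformal to hyperscaling-violating crossovers with one gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact black holes that interpolate between anti-de Sitter space and a hyperscaling-violating geometry, at every temperature, in Einstein-Maxwell-dilaton theory with one gauge field and a fixed action. The construction covers $d\ge2$ spatial dimensions and all exponents with $\theta<d$ and $z>\max(1,1+\theta/d)$, as well as $z=\infty$ with any $\eta=-\theta/z>0$. In each case we give a solution in elementary functions and prove that it is thermodynamically stable at all $T/\mu$. The Gubser-Rocha black hole is a special case. This removes both the second gauge field and the numerical integration from the method of Lucas and Sachdev. The solutions extend exactly to linear axions of any strength, which gives the dc conductivity at all temperatures. For weak random-field disorder we obtain one formula for the resistivity across the whole crossover, including the amplitudes of the limiting power laws. At $z=\infty$ we find the amplitude in closed form, and show that the relative variance between samples grows as $(\log 1/T)^{d/2}$.
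\end{abstract}

\tableofcontents

\section{Introduction}

A conformal field theory (CFT) at chemical potential $\mu$ can flow to a compressible state without quasiparticles. In holography, a large class of such strange metals is described in the infrared (IR) by a geometry with dynamic critical exponent $z$ and hyperscaling violation exponent $\theta$ \cite{charmousis,ogawa,huijse,dong}. To follow thermodynamics or transport from $T\ll\mu$ to $T\gg\mu$, one needs a family of black holes joining this geometry to anti-de Sitter (AdS) space in the ultraviolet (UV). All members of the family must solve the equations of the same action.

For general exponents these black holes have been found numerically \cite{goldstein,iizuka}. The best known exact example is that of Gubser and Rocha \cite{gr}, with $z=\infty$ and $-\theta/z=1$. It belongs to a one-parameter class of solvable actions \cite{gao}, whose other members have an $\mathrm{AdS}_2$ or a neutral ground state \cite{ren}. Lucas and Sachdev \cite{LS} reached general $(z,\theta)$ by a semi-analytic method, at the price of a second gauge field. Its charge has no physical interpretation, and must be adjusted together with the temperature. The couplings are found by numerical integration. Because there are two currents, the inverse of the conductivity computed there is also not the true resistivity.

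The purpose of this paper is to solve the problem exactly, for general $(z,\theta)$, with one gauge field. We borrow two ideas. From \cite{LS} we take the use of linearity in the emblackening factor at a fixed dilaton profile. From Fan and L\"u \cite{fanlu} and Huang, Fan and L\"u \cite{huang} we take the observation that the gauge coupling can be chosen to make the charge an independent integration constant. Those authors applied it to particular scalar profiles. Our new step is to generate the whole theory from an essentially arbitrary electrostatic potential. The two IR exponents can then be prescribed independently, and positivity of the couplings and thermodynamic stability reduce to inequalities that we can satisfy explicitly. To our knowledge, no exact family with these properties was known for general $(z,\theta)$.

We then relax momentum in two ways. With linear axions \cite{andrade}, our solutions are exact finite temperature AdS completions of the ``class I'' metals of Gout\'eraux \cite{gouteraux}. That paper gave such completions for $\mathrm{AdS}_2$ and for $\eta=1$, and left the general case aside. With a weak random field of strength $\varepsilon$ coupled to an operator of dimension $\Delta$, the resistivity is expected to obey \cite{LSS}
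\begin{equation}
\rho_{\mathrm{dc}}\sim\varepsilon^2T^{2(1+\Delta-z)/z}. \label{rhoscale}
\end{equation}
In \cite{LS} the crossover between the UV and IR forms of this law was studied by approximate matching and by numerics. We derive it with controlled limits and determine the amplitudes.

Section~\ref{sec:geo} presents the black holes, with the derivations in Appendix~\ref{app:bh}. Section~\ref{sec:rho} presents the transport results, which are derived in Appendices~\ref{app:rho} and~\ref{app:inf}.

\section{Geometry of the Crossover}\label{sec:geo}

We work in $d\ge2$ spatial dimensions and set $16\pi G_{\mathrm N}$ and the AdS radius to one. The action is
\begin{equation}
S=\int\dd^{d+2}X\sqrt{-g}\left(R-2(\partial\Phi)^2-V(\Phi)-\frac{Z(\Phi)}{4}F^2-\frac{Y(\Phi)}{2}\sum_{i=1}^d(\partial\chi_i)^2\right), \label{action}
\end{equation}
and we look for solutions of the form
\begin{equation}
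\dd s^2=\frac1{r^2}\left[\frac ab\,\dd r^2-ab\,\dd t^2+\dd\mathbf X^2\right],\qquad A=A_t(r)\dd t,\qquad \Phi=\Phi(r),\qquad\chi_i=mX_i. \label{ansatz}
\end{equation}
Setting $m=0$ gives pure Einstein-Maxwell-dilaton (EMD) theory.

A hyperscaling-violating geometry has $a\propto r^{-\alpha}$ and $b\propto r^{d+1-\delta}$. The exponents, and two combinations that we use often, are
\begin{equation}
\alpha=\frac{d(z-1)-\theta}{d-\theta},\qquad\delta=d+\frac{dz}{d-\theta},\qquad \omega=\alpha+\delta-d-1=\frac{2d(z-1)}{d-\theta},\qquad\gamma=\frac{\alpha}{d-1+\alpha}.
\end{equation}
We assume
\begin{equation}
\theta<d,\quad z>\max\left(1,1+\frac\theta d\right),\qquad\text{or}\qquad z\to\infty,\quad\theta=-\eta z,\quad\eta>0. \label{range}
\end{equation}
At finite $z$ this is the whole interior of the region with $\theta<d$ and $z>0$ allowed by the null energy condition \cite{dong}. In all cases $\alpha>0$, $\delta>d$, $\omega>0$ and $0<\gamma<1$. Throughout, $\approx$ means that the ratio of the two sides tends to one.

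\subsection{Exact Solutions}

The input is a function $v(x)$, analytic on $0\le x<\infty$, which will be the shape of the electrostatic potential. We call $v$ a \emph{profile} if, for some positive constants $v_1,v_2,v_\infty$,
\begin{subequations}\label{profile}
\begin{align}
&v=v_1x^{d-1}-v_2x^{2d-2}+\mathcal O(x^{2d-1}) &&(x\to0),\label{pa}\\
&0<xv'<(d-1)v &&(x>0),\label{pb}\\
&v\to1,\qquad xv'\approx\delta v_\infty x^{-\delta} &&(x\to\infty).\label{pc}
\end{align}
\end{subequations}
From a profile we build
\begin{subequations}\label{defs}
\begin{gather}
h=1-\gamma v,\qquad u=\exp\left[-(d-1)\gamma\int_0^x\frac{v}{h}\frac{\dd y}{y}\right],\qquad a=\frac uh,\\
J_n=\int_x^\infty a(1-v)y^n\,\dd y,\qquad I=J_d(0),\qquad\Lambda=\frac{J_d}{x^{d+1}u},\qquad j=\frac{J_{d-2}}{x^{d-1}a},\\
\Theta=1-v+(d+1-2d\gamma v)\Lambda,\qquad K=2j+\frac{1-v}{d-1}.
\end{gather}
\end{subequations}
The couplings in Eq.~(\ref{action}) are defined parametrically by $\Phi(0)=0$ and
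\begin{subequations}\label{couplings}
\begin{align}
x\Phi'&=\sqrt{\frac{d\gamma}{2}\,\frac{(d-1)v-xv'}{h}},& V&=-\frac{x^{d+1}}{Ia}\left[d\,\Theta+\frac{1+2d\gamma\Lambda}{2}\,xv'\right],\\
Z&=\frac{ax^{d-2}}{v'},& Y&=-\frac{x^dK'}{a}.
\end{align}
\end{subequations}
They contain no parameter of the state.

Our main result is that this theory has the exact solutions
\begin{equation}
x=\frac r{r_0},\qquad b=\frac{x^{d+1}}{I}\big[h(\Lambda-\ell)-\beta j\big],\qquad A_t=\Q r_0^{d-1}\big[v(\xh)-v(x)\big], \label{solution}
\end{equation}
with $a(x)$ and $\Phi(x)$ as above. The horizon is at $\rh=r_0\xh$. The constants $r_0>0$ and $\ell,\beta\ge0$ are free, subject to $q^2>0$ below. They determine the charge density $\Q$ and the axion slope through
\begin{equation}
I\Q^2r_0^{2d}=q^2\equiv1+2d\gamma\ell-\frac{d\,\beta}{d-1},\qquad Im^2r_0^2=\beta. \label{charges}
\end{equation}
For every profile, Appendix~\ref{app:bh} establishes the following properties.
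\begin{enumerate}
\item The couplings are analytic for $0<\Phi<\infty$, with $V<0$, $Z>0$ and $Y>0$. They have finite non-zero limits at $\Phi=0$ and are asymptotically exponential at large $\Phi$.
\item The solutions are asymptotically AdS. The dilaton is dual to an operator of dimension $d-1$, whose source vanishes. For $d=2$ this refers to one fixed, scale-invariant mixed boundary condition, as in the Gubser-Rocha model \cite{caldarelli}.
\item For $\ell>0$ there is exactly one horizon, and it is regular. Every $T>0$ occurs, for any given $\Q\ne0$ and $m$.
\item At fixed $\Q$ and $m$, the geometry tends to AdS-Schwarzschild as $\ell\to\infty$. As $\ell\to0$, the region $x\gg1$ tends to the hyperscaling-violating black hole with exponents $(z,\theta)$:
\begin{equation}
a\approx a_\infty x^{-\alpha},\qquad b\approx b_\infty x^{d+1-\delta}\left[1-\left(\frac x{\xh}\right)^\delta\right],\qquad4\pi Tr_0\approx\delta b_\infty\xh^{d-\delta}, \label{IR}
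\end{equation}
where $a_\infty>0$ and $b_\infty=(v_\infty/I)\,[1/\omega-\beta/(\omega+2)]>0$.
\end{enumerate}

It is easy to see why one gauge field suffices. If the two electric fields of \cite{LS} are proportional, then so are the two gauge couplings, and a rotation of the gauge fields removes one of them. The two squared charges add to give the first two terms of $q^2$. The total charge then varies with $\ell$, but we can hold it fixed by changing the scale $r_0$. The definitions (\ref{defs}) achieve this proportionality while leaving $\alpha$ and $\delta$ independent.

\subsection{Thermodynamics}

In this subsection $m=0$ and $\Q>0$. The horizon is at $\Lambda(\xh)=\ell$, and the full equation of state is
\begin{equation}
T=\frac{\xh^d\,\Theta(\xh)}{4\pi Ir_0},\qquad s=\frac{4\pi}{\rh^d},\qquad\mu=\Q r_0^{d-1}v(\xh),\qquad\epsilon=d\,P=\frac{d\,[1+(d+1)\ell]}{(d+1)Ir_0^{d+1}}. \label{thermo}
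\end{equation}
A general profile can have a thermodynamically unstable range of temperatures in the crossover. We now give one that never does. Let
\begin{equation}
c=\omega(1-\gamma)-(d-1),\qquad c_+=\max(c,0),\qquad M\ge2d+\frac{4c_+(2d+c_+)}{(d-1)(1-\gamma)}, \label{M}
\end{equation}
with $M$ an even integer. On $0\le\tau<1$ define the polynomials
\begin{equation}
v=\tau^{d-1}\left[1-\frac cM\left(1-\tau^M\right)\right],\qquad w=\frac{2d\gamma+(d+1-2d\gamma)\tau^{d+1}}{d+1}, \label{poly}
\end{equation}
and define $x(\tau)$ and $u(\tau)$ by
\begin{equation}
\frac{\dd\log x}{\dd\log\tau}=\frac{1-\gamma v}{1-vw},\qquad\frac{\dd\log u}{\dd\log\tau}=-\frac{(d-1)\gamma v}{1-vw},\qquad \frac x\tau\to1,\quad u\to1\quad(\tau\to0). \label{xtau}
\end{equation}
Then $v(x)$ is a profile, and the remaining integral can be done:
\begin{equation}
I=\frac1{d+1},\qquad\Lambda=\frac{\tau^{-d-1}-1}{d+1},\qquad b=(1-\gamma v)\,x^{d+1}\left(\tau^{-d-1}-\tau_{\mathrm h}^{-d-1}\right). \label{elem}
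\end{equation}
The right hand sides in Eq.~(\ref{xtau}) are rational. If $\tau$ is used both as the radial coordinate and as the scalar field, the EMD action and its solutions are therefore elementary functions of $\tau$.

For this profile, and \emph{all} exponents in Eq.~(\ref{range}), the Hessian of $\epsilon(s,\Q)$ is positive definite at every $T>0$. The ratio $T/\mu$ increases strictly from $0$ to $\infty$ with $\ell$. The family thus contains exactly one black hole for each $T,\mu>0$, and its pressure is analytic.

\subsection{Examples}

As a check, take $d=2$ and $\eta=1$. Then $\gamma=3/4$, $c=0$, $v=\tau$ and $w=1$. We find $x=\tau(1-\tau)^{-1/4}$, $u=(1-\tau)^{3/4}$, $J_0=\frac23(1-\tau)^{3/2}$ and $\Phi=-\frac{\sqrt3}4\log(1-\tau)$, so that
\begin{equation}
V=-6\cosh\frac{2\Phi}{\sqrt3},\qquad Z=\mathrm e^{2\Phi/\sqrt3},\qquad Y=\frac43.
\end{equation}
This is the Gubser-Rocha model \cite{gr} with minimally coupled axions \cite{gouteraux}.

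A second profile makes the axion term explicit as well. For any exponents in Eq.~(\ref{range}), take
\begin{equation}
f=\left(1+x^{d-1}\right)^{-\frac{\alpha+\delta}{d-1}},\quad u={}_2F_1\left(\tfrac{\alpha+\delta}{d-1},\tfrac\alpha{d-1};1+\tfrac\alpha{d-1};-x^{d-1}\right),\quad a=\frac{u-\gamma f}{1-\gamma},\quad v=1-\frac fa. \label{hyper}
\end{equation}
Since $a(1-v)=f$, we have $J_{d-2}=(1+x^{d-1})f/(\omega+2)$, and $J_d$ is an incomplete beta function. For $d=2$ and integer $\alpha$ and $\delta$, the metric and $V,Z,Y$ are rational in $x$. This includes the cases $(z,\theta)=(3,1)$ and $(2,-2)$ studied numerically in \cite{LS}. Stability of this second profile is not automatic, and must be tested with Eq.~(\ref{criterion}).

Finally, consider the boundary $z=1+\theta/d>1$, which the method of \cite{LS} cannot reach. In terms of the field $\varphi=x^{d-1}$, the dilaton kinetic term is proportional to $\gamma$, and so vanishes on this boundary. Eq.~(\ref{solution}), with $u=a=1$ and $v=1-f$, remains an exact solution of the theory in which $\varphi$ is an auxiliary field. At $m=0$ it is thermodynamically stable. For the Ising-nematic exponents $d=2$, $z=3/2$, $\theta=1$, we have $\varphi=x=r/r_0$, $\Q^2r_0^4=12$ and
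\begin{equation}
V=-6\,\frac{1+6\varphi+15\varphi^2+20\varphi^3+15\varphi^4}{(1+\varphi)^6},\qquad Z=\frac{(1+\varphi)^6}5,\qquad b=\frac{1+4x+6x^2}{(1+x)^4}-12\ell x^3.
\end{equation}
This only partly answers the question raised in \cite{LS}. The theory is a nonlinear electrodynamics, and we do not claim that its fluctuations are well behaved. We have no solution on this boundary with a propagating dilaton.

\section{Resistivity with Momentum Relaxation}\label{sec:rho}

There is now one conserved current, so $\rho_{\mathrm{dc}}=1/\sigma_{\mathrm{dc}}$ is the true resistivity. We first treat axions of arbitrary strength, and then weak disorder.

\subsection{Linear Axions}

For a regular asymptotically AdS black hole of the form (\ref{ansatz}) with $m\neq0$, the conductivity is given by the horizon formula \cite{andrade,gouteraux}
\begin{equation}
\sigma_{\mathrm{dc}}=\frac{Z}{\rh^{d-2}}+\frac{\Q^2\rh^d}{m^2Y},
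\end{equation}
with $Z$ and $Y$ evaluated at $\rh$. Inserting Eqs.~(\ref{couplings}) and (\ref{charges}) gives
\begin{subequations}\label{sigma}
\begin{align}
\sigma_{\mathrm{dc}}&=r_0^{2-d}\,a\left[\frac1{v'}+\frac{q^2}{\beta|K'|}\right]_{x=\xh},\\
4\pi T&=\frac{\xh^d}{Ir_0}\Big[(1-\beta)(1-v)+2\beta j+(d+1-2d\gamma v)\ell\Big]_{x=\xh}. \label{temp}
\end{align}
\end{subequations}
These expressions are exact in $T$, $\Q$ and $m$. At high temperature, $\sigma_{\mathrm{dc}}\approx Z(0)[4\pi T/(d+1)]^{d-2}$. At low temperature, Eqs.~(\ref{IR}) and (\ref{tails}) give
\begin{equation}
\sigma_{\mathrm{dc}}\approx\frac{a_\infty r_0^{2-d}}{\delta v_\infty}\left[1+\frac{(d-1)(\omega+2)}{\omega+2d}\,\frac{q^2}\beta\right]\left(\frac{\delta b_\infty}{4\pi Tr_0}\right)^{(d+2-\theta)/z}.
\end{equation}
The exponent agrees with the IR scaling analysis of \cite{gouteraux}. In particular, every point of the range (\ref{range}) with $z=d+2-\theta$ is an exactly solvable metal with finite $z$ and $\rho_{\mathrm{dc}}\propto T$ at low temperature.

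\subsection{Random-Field Disorder}

Now set $m=0$, and add a neutral scalar with action
\begin{equation}
S_\psi=-\frac12\int\dd^{d+2}X\sqrt{-g}\left((\partial\psi)^2+B(\Phi)\psi^2\right).
\end{equation}
Near the boundary $\psi\approx g(\mathbf X)r^{\nu_0}$, where $g$ is Gaussian with zero mean and $\mathbb E[g(\mathbf X)g(\mathbf X')]=\varepsilon^2\delta^{(d)}(\mathbf X-\mathbf X')$. Let $\psi_k(r)$ be the static solution of momentum $k$ that is regular at the horizon and obeys $\psi_k\approx r^{\nu_0}$. We use the result of \cite{LSS,lucas} that, at leading order in $\varepsilon$,
\begin{equation}
\mathbb E[\rho_{\mathrm{dc}}]=\frac{\varepsilon^2}{d\,\Q^2\rh^d}\int\frac{\dd^d\mathbf k}{(2\pi)^d}\,k^2\psi_k(\rh)^2. \label{LSS}
\end{equation}
Everything below concerns this leading term. The range of $T$ in which it dominates at small fixed $\varepsilon$ is discussed in \cite{LS}.

In the conventions of \cite{LS}, the UV and IR operator dimensions enter through
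\begin{equation}
\nu_0=d+1-\Delta_{\mathrm{UV}},\qquad\nu=\frac{d\,(d+z-\Delta_{\mathrm{IR}}-\theta/2)}{d-\theta}.
\end{equation}
We assume $0<\nu_0<(d+1)/2$ and $0<\nu<\delta/2$. This contains the windows allowed there by the Harris criterion. As in \cite{LS}, we fix $B$ by prescribing a solution $\psi_0$ at $T=k=0$. Our choice is
\begin{equation}
\zeta=\nu_0x^{\nu_0}\left(1+x^{d-1}\right)^{\frac{\nu-\nu_0}{d-1}},\qquad\psi_0=\int_0^x\frac{\zeta}{h}\frac{\dd y}y,\qquad B=\frac{x^{d+2}}{a\psi_0}\left(\frac{b_0\psi_0'}{x^d}\right)', \label{B}
\end{equation}
where $b_0=x^{d+1}h\Lambda/I$ is the $T=0$ emblackening factor. This has the required limits, $B(0)=\Delta_{\mathrm{UV}}(\Delta_{\mathrm{UV}}-d-1)$ and $B\propto x^{-2\theta/(d-\theta)}$. Because $\zeta$ is increasing, $\psi$ has no static normalizable mode at any $T>0$ or $k$.

Define a thermal momentum by $k_T^2=b_0(\xh)/[a(\xh)\rh^2]$. Then at every temperature
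\begin{equation}
\mathbb E[\rho_{\mathrm{dc}}]=\frac{\varepsilon^2r_0^{2\nu_0}\psi_0(\xh)^2\,k_T^{d+2}}{d\,\Q^2\rh^d}\;\mathcal C,\qquad\mathcal C=\int\frac{\dd^d\mathbf p}{(2\pi)^d}\frac{p^2}{D(p)^2}, \label{rho}
\end{equation}
where $D(p)\ge1$ is the convergent series of positive terms in Eq.~(\ref{series}).

For finite $z$, the factor $\mathcal C$ is continuous in $\xh$ and has finite positive limits at both ends. So the explicit prefactor in Eq.~(\ref{rho}) gives the resistivity to within constant factors, uniformly across the crossover. The limit of $\mathcal C$ as $T\to0$ does not depend on the profile. It is obtained by setting $D(p)=\Xi(0)$, where
\begin{equation}
\left(y^{2\nu+1-\delta}(1-y^\delta)\,\Xi'\right)'=\left(p^2y^{2\nu-d-\alpha}+\nu^2y^{2\nu-1}\right)\Xi,\qquad\Xi\text{ regular at }y=1,\quad\Xi(1)=1. \label{limit}
\end{equation}
The limit $T\to\infty$ is obtained in the same way, with $(\alpha,\delta,\nu)$ replaced by $(0,d+1,\nu_0)$. At low temperature $\xh\propto T^{-(d-\theta)/dz}$, $k_T\propto T^{1/z}$ and $\psi_0\propto\xh^\nu$. At high temperature $k_T\approx1/\rh\approx4\pi T/(d+1)$. Eq.~(\ref{rho}) therefore yields Eq.~(\ref{rhoscale}) in both regimes, with definite amplitudes.

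For $z=\infty$ the high temperature limit is unchanged. At low temperature $k_T$ tends to a constant, and
\begin{equation}
\mathcal C\approx\frac{d}{2(4\pi)^{d/2}}\,\frac{\Gamma(1-\nu/\delta)^4}{\Gamma(1-2\nu/\delta)^2}\left(\frac{\delta-2\nu}{2\log\xh}\right)^{1+d/2},\qquad\log\xh\approx\frac\eta d\log\frac1{Tr_0}. \label{log}
\end{equation}
Such logarithms are familiar from locally critical theories \cite{hh}, and the power $1+d/2$ was obtained in \cite{LS}. Eq.~(\ref{log}) supplies the coefficient.

\subsection{Fluctuations}

In a periodic sample of volume $\mathcal V$, the integral in Eq.~(\ref{LSS}) becomes a sum, with each term weighted by the squared modulus of a Gaussian Fourier mode. Applying Wick's theorem as in \cite{LS}, we find
\begin{equation}
\lim_{\mathcal V\to\infty}\mathcal V\,\frac{\mathrm{Var}(\rho_{\mathrm{dc}})}{\mathbb E[\rho_{\mathrm{dc}}]^2}=\frac2{k_T^d\,\mathcal C^2}\int\frac{\dd^d\mathbf p}{(2\pi)^d}\frac{p^4}{D(p)^4}. \label{var}
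\end{equation}
For finite $z$ this integral also has finite positive limits, which confirms the estimate $1/\mathcal VT^{d/z}$ of \cite{LS} for the relative variance. That estimate would give a constant at $z=\infty$. Instead, as $T\to0$ the right hand side of Eq.~(\ref{var}) grows as
\begin{equation}
\frac{d+2}{2d}\left(\frac{4\pi\log\xh}{(\delta-2\nu)k_T^2}\right)^{d/2}. \label{varlog}
\end{equation}
The reason is that only modes with $k\lesssim k_T/\sqrt{\log\xh}$ relax momentum effectively, so fewer modes are averaged over as the sample cools.

\section{Conclusions}

For all exponents in Eq.~(\ref{range}), the crossover from a CFT to a hyperscaling-violating metal has an exact, thermodynamically stable description with one gauge field. The metric, the equation of state and the conductivity with linear axions are available at all temperatures, as they are in the Gubser-Rocha model.

As in \cite{LS}, the actions are bottom-up: they are designed to have these solutions. We have not studied dynamical stability, or excluded other branches of solutions of the same action. It would be interesting to use the explicit backgrounds to look for spatially modulated instabilities, especially near $z=1+\theta/d$, where the dilaton kinetic term becomes small.

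\appendix

\section{Constructing the Black Holes}\label{app:bh}

Write the dilaton kinetic term as $-\frac12G(\varphi)(\partial\varphi)^2$, with $\varphi=x^{d-1}$ and $G=4(\dd\Phi/\dd\varphi)^2$. The auxiliary case $\gamma=0$ is then included as $G=0$. On the ansatz (\ref{ansatz}) the axion equations hold identically, and Maxwell's equation is
\begin{equation}
A_t'=-\frac{\Q\,a\,r^{d-2}}Z. \label{gauss}
\end{equation}
With mixed indices, the combinations $rr-tt$, $rr+tt$ and $ii-tt$ of Einstein's equations are
\begin{subequations}
\begin{align}
\frac{a'}a&=-\frac{r}{2d}G\varphi'^2=-\frac{2r}d\Phi'^2,\label{e1}\\
d\left(\frac b{r^{d+1}}\right)'&=\frac{aV}{r^{d+2}}+\frac{\Q^2}2\frac{ar^{d-2}}Z+\frac{d\,m^2}2\frac{aY}{r^d},\label{e2}\\
\left(\frac{(ab)'}{ar^d}\right)'&=\Q^2\frac{ar^{d-2}}Z+m^2\frac{aY}{r^d}.\label{e3}
\end{align}
\end{subequations}
Since $\varphi'\neq0$ for $r>0$, the scalar equation follows from these by the Bianchi identity.

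\subsection{Solving the Field Equations}

The equations are invariant under a rescaling of $r$ that keeps $\Q r^d$ and $mr$ fixed, so we may set $r_0=1$. The definitions (\ref{defs}) give
\begin{equation}
\frac{xa'}a=-\gamma\,\frac{(d-1)v-xv'}h,\qquad\frac{(x^{d+1}u)'}{ax^d}=d+1-2d\gamma v,\qquad xh\Lambda'=-\Theta. \label{ident}
\end{equation}
The first of these is Eq.~(\ref{e1}). Eq.~(\ref{gauss}) holds by the definition of $Z$.

Let $N=Iab$. Using the definitions of $Z$ and $Y$, Eqs.~(\ref{e2}) and (\ref{e3}) become
\begin{equation}
\mathcal L_1N\equiv d\left(\frac N{ax^{d+1}}\right)'=\frac{IaV}{x^{d+2}}+\frac{q^2}2v'-\frac{d\,\beta}2K',\qquad\mathcal L_2N\equiv\left(\frac{N'}{ax^d}\right)'=q^2v'-\beta K'. \label{lin}
\end{equation}
The solution (\ref{solution}) is $N=J_d-\ell x^{d+1}u-\beta x^2J_{d-2}$. We evaluate each term using Eq.~(\ref{ident}) and $2j'=K'+v'/(d-1)$:
\begin{equation*}
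\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cc|cc}
N&N/(ax^{d+1})&N'/(ax^d)&\mathcal L_1N&\mathcal L_2N\\\hline
J_d&h\Lambda&v-1&IaVx^{-d-2}+\frac12v'&v'\\
-x^{d+1}u&-h&2d\gamma v-d-1&d\gamma v'&2d\gamma v'\\
-x^2J_{d-2}&-j&1-v-2j&-\frac d{2(d-1)}v'-\frac d2K'&-\frac d{d-1}v'-K'
\end{array}
\end{equation*}
Adding the rows with weights $1,\ell,\beta$ gives Eq.~(\ref{lin}), with $q^2$ as in Eq.~(\ref{charges}). All field equations therefore hold.

Next we check signs. Eq.~(\ref{pb}) gives $Z>0$, and $\Phi'>0$ when $\gamma>0$. For $n=d$ and $n=d-2$, write
\begin{equation}
\frac{J_n(x)}{x^{n+1}u(x)}=\int_1^\infty y^n\,\frac{1-v(xy)}{1-\gamma v(xy)}\,\frac{u(xy)}{u(x)}\,\dd y.
\end{equation}
The first fraction has negative $x$-derivative. The second is non-increasing in $x$, because $-xu'/u$ is non-decreasing. Hence $\Lambda'<0$. Since $h$ is non-increasing, also $j'\le0$. It follows that $\Theta>0$ and $K'<0$, and so $V<0$ and $Y>0$.

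The second equation in (\ref{lin}) now shows that $N$ is a convex function of $\int_0^xay^d\,\dd y$. It is positive at $x=0$. For $\ell>0$ it is negative at all large $x$, because $\Lambda\to0$ by Eq.~(\ref{tails}) below. So $N$ has exactly one zero, which is simple. All fields are analytic there, so it is a regular horizon. The table and $4\pi T=|\partial_rb|$ give Eq.~(\ref{temp}). For $\ell=0$, the condition $q^2>0$ forces $\beta<1$. Since $J_d>x^2J_{d-2}$, in this case $b>0$ everywhere.

\subsection{Asymptotics}

As $x\to\infty$, Eq.~(\ref{pc}) gives $1-v\approx v_\infty x^{-\delta}$. Since $(d-1)\gamma/(1-\gamma)=\alpha$, we have $xa'/a=-\alpha+\mathcal O(x^{-\delta})$. Thus $a\approx a_\infty x^{-\alpha}$ and $\Phi=\sqrt{d\alpha/2}\,\log x+\text{const}+o(1)$. The integrals $J_d$ and $J_{d-2}$ converge because $\omega>0$. Using $xj'=-(1-v)-(d-1+xa'/a)j$, we obtain
\begin{equation}
h\Lambda\approx\frac{v_\infty x^{-\delta}}\omega,\qquad j\approx\frac{v_\infty x^{-\delta}}{\omega+2},\qquad\Theta\approx\delta h\Lambda,\qquad -xK'\approx\frac{(\omega+2d)\,\delta v_\infty x^{-\delta}}{(d-1)(\omega+2)}. \label{tails}
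\end{equation}
The third relation uses the identity
\begin{equation}
d+1-2d\gamma=(\delta-\omega)(1-\gamma). \label{key}
\end{equation}
Hence $V$, $Z$ and $Y$ are asymptotically proportional to $x^{-2\theta/(d-\theta)}$, $x^{2d+2\theta/(d-\theta)}$ and $x^{-2d/(d-\theta)}$. These are exponentials of $\Phi$.

As $x\to0$, Eqs.~(\ref{pa}) and (\ref{ident}) give $a=1-a_2x^{2d-2}+\mathcal O(x^{2d-1})$ with $a_2=\gamma v_2/2$, and $\Phi^2\approx d\,a_2x^{2d-2}/(d-1)$. Also $J_d=I-x^{d+1}/(d+1)+\mathcal O(x^{2d})$. The first row of the table then gives $V=-d(d+1)-4d\,a_2x^{2d-2}+\mathcal O(x^{2d-1})$. Therefore
\begin{equation}
V=-d(d+1)-4(d-1)\Phi^2+o(\Phi^2),\qquad Z(0)=\frac1{(d-1)v_1},\qquad Y(0)=2(d-1)J_{d-2}(0).
\end{equation}
The dilaton has squared mass $-2(d-1)$, so its two modes are $r^2$ and $r^{d-1}$. For $d=3$ they are $r^2\log r$ and $r^2$. For $d\ge3$ the source mode is absent, since $\Phi\propto r^{d-1}$ at leading order. For $d=2$ we have $\Phi=\Phi_1r+\Phi_2r^2+\cdots$. The ratio $\Phi_2/\Phi_1^2$ is independent of $r_0$, $\ell$ and $\beta$, so all solutions obey the same scale-invariant boundary condition.

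Now fix $\Q\neq0$ and $m$. Eq.~(\ref{charges}) reads
\begin{equation}
I\Q^2r_0^{2d}+\frac d{d-1}Im^2r_0^2=1+2d\gamma\ell,
\end{equation}
and has a unique positive solution $r_0(\ell)$, continuous for $\ell\ge0$. Because the horizon is a simple zero, $T$ is continuous for $\ell>0$.

As $\ell\to0$ we have $\xh\to\infty$, since $b>0$ at $\ell=0$. Inserting Eqs.~(\ref{tails}) and (\ref{key}) into Eqs.~(\ref{solution}) and (\ref{temp}) gives Eq.~(\ref{IR}). In particular $T\to0$.

As $\ell\to\infty$ we have $r_0=\mathcal O(\ell^{1/2d})$ and $\beta=\mathcal O(\ell^{1/d})$. Also $\xh=\mathcal O(\ell^{-1/(d+1)})$, because $\Lambda(\xh)\ge\ell$. Hence $\xh$, $\rh$ and $\beta\xh^2$ all tend to zero. Outside the horizon $a\to1$ and $b\to1-(r/\rh)^{d+1}$, and Eq.~(\ref{temp}) gives $4\pi T\approx(d+1)/\rh\to\infty$. By continuity, every temperature occurs. This proves properties 1--4.

\subsection{Thermodynamics}

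Let $m=0$ and $E=1+(d+1)\ell$, and evaluate all functions at the horizon. Then
\begin{equation}
\Theta=E-q^2v,\qquad\frac{\dd\log\xh}{\dd\ell}=-\frac h\Theta,\qquad Ts=\frac\Theta{Ir_0^{d+1}},\qquad\mu\Q=\frac{q^2v}{Ir_0^{d+1}}. \label{hor}
\end{equation}
The function $\epsilon$ in Eq.~(\ref{thermo}) obeys $(1+1/d)\epsilon=Ts+\mu\Q$. This is the first law for variations of $r_0$. For variations of $\ell$ at $r_0=1$,
\begin{equation}
T\,\partial_\ell s+\mu\,\partial_\ell\Q=\frac{d\,h}I+\frac{d\gamma v}I=\frac dI=\partial_\ell\epsilon.
\end{equation}
So $\epsilon$ integrates the first law, with the additive constant fixed by scale invariance. The pressure is $P=Ts+\mu\Q-\epsilon=\epsilon/d$.

Define $\Sigma=-E\,\dd\log v/\dd\ell>0$. We have $s/\Q\propto1/(q\xh^d)$ and $T/\mu\propto\xh^d\Theta/(qv)$. Differentiating with Eq.~(\ref{hor}) gives
\begin{equation}
\partial_\ell\log\frac s\Q=\frac{d\,(q^2-\gamma E)}{q^2\Theta},\qquad\partial_\ell\log\frac T\mu=\frac1\Theta\left(\Sigma+1-\frac{d\gamma E}{q^2}\right).
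\end{equation}
The first is positive, because $q^2-\gamma E=1-\gamma+(d-1)\gamma\ell$. By homogeneity, the Hessian of $\epsilon(s,\Q)$ is positive on the vector $(s,\Q)$. Its determinant, computed in the coordinates $(\log r_0,\ell)$, is
\begin{equation}
\frac{\partial(T,\mu)}{\partial(s,\Q)}=\frac{T\mu}{d\,s\Q}\,\frac{\partial_\ell\log(T/\mu)}{\partial_\ell\log(s/\Q)}.
\end{equation}
Thus the Hessian is positive definite exactly when $\partial_\ell(T/\mu)>0$, that is, when
\begin{equation}
\Sigma>\frac{d\gamma E}{q^2}-1=\frac{d\gamma-1}{q^2}+\frac{d-1}2\left(1-\frac1{q^2}\right). \label{criterion}
\end{equation}
This always holds at $\gamma=0$. The limits found in the previous subsection show that $T/\mu\to0$ as $\ell\to0$ and $T/\mu\to\infty$ as $\ell\to\infty$.

\subsection{The Polynomial Profile}

We show that Eqs.~(\ref{poly}) and (\ref{xtau}) define a profile that obeys Eq.~(\ref{criterion}). For now regard $E=\tau^{-d-1}$, $\ell=(E-1)/(d+1)$ and $q^2=1+2d\gamma\ell=Ew$ as functions of $\tau$, and set
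\begin{equation}
\Sigma=\frac{\dd\log v}{\dd\log\tau}=d-1+\frac{c\,\tau^M}{1-(c/M)(1-\tau^M)}.
\end{equation}
Eq.~(\ref{M}) implies $M\ge2c$. Hence
\begin{subequations}\label{Sb}
\begin{align}
c\le0:&\qquad d-1+c\tau^M\le\Sigma\le d-1,\\
c>0:&\qquad d-1\le\Sigma\le d-1+2c\tau^M,\qquad v\ge\tfrac12\tau^{d-1}.
\end{align}
\end{subequations}
In both cases $\Sigma\ge\min(d-1,\omega(1-\gamma))>\max(0,2d\gamma-d-1)$, by Eq.~(\ref{key}) and $\gamma<1$.

First consider the range of $x$. Since $q^2\ge1$,
\begin{equation}
\frac{\dd\log(vw)}{\dd\log\tau}=\Sigma+\frac{d+1-2d\gamma}{q^2}>0.
\end{equation}
So $vw$ increases from $0$ to $1$. At $\tau=1$ its slope is $\delta(1-\gamma)$. By Eq.~(\ref{xtau}), $x(\tau)$ is an increasing analytic map of $[0,1)$ onto $[0,\infty)$, and $(1-\tau)x^\delta$ is analytic and positive at $\tau=1$. There $v=1$ and $\dd v/\dd\tau=\omega(1-\gamma)>0$. This proves Eq.~(\ref{pc}), and $\Sigma>0$ gives $v'>0$.

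For the upper bound in Eq.~(\ref{pb}), use
\begin{equation}
h\left(d-1-\frac{xv'}v\right)=(d-1)v(w-\gamma)-(\Sigma-d+1)(1-vw),\qquad w-\gamma\ge(1-\gamma)\tau^{d+1}. \label{nec}
\end{equation}
For $c\le0$ the right hand side is positive. For $c>0$, the inequality $w\ge\tau^{d+1}$ gives
\begin{equation}
1-vw\le1-\tau^{2d}+\frac cM(1-\tau^M)\le(2d+c)(1-\tau).
\end{equation}
The right hand side of Eq.~(\ref{nec}) is then at least
\begin{equation}
\tau^{2d}\left[\tfrac12(d-1)(1-\gamma)-2c(2d+c)\,\tau^{M-2d}(1-\tau)\right].
\end{equation}
This is positive by Eq.~(\ref{M}), because $\tau^k(1-\tau)<1/k$. At small $\tau$, Eq.~(\ref{nec}) gives $d-1-xv'/v=\gamma(d-1)^2x^{d-1}/(d+1)+\mathcal O(x^d)$. Integrating proves Eq.~(\ref{pa}), with $v_1=1$ and $v_2=\gamma(d-1)/(d+1)$. So $v$ is a profile, and the function $u$ in Eq.~(\ref{xtau}) agrees with Eq.~(\ref{defs}).

Next, Eq.~(\ref{xtau}) gives $xh\,\dd\ell/\dd x=-E(1-vw)=-(1-v)-(d+1-2d\gamma v)\ell$. With Eq.~(\ref{ident}), this says that $(\ell x^{d+1}u)'=-a(1-v)x^d$. Since $\ell x^{d+1}u=\mathcal O(x^{-\omega})$ at infinity, it equals $J_d$. Hence $\ell(\tau)=\Lambda$, which proves Eq.~(\ref{elem}). It also shows that $E$, $q$ and $\Sigma$ at $\tau=\tau_{\mathrm h}$ are the quantities in Eq.~(\ref{criterion}).

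Finally we check stability. The right hand side of Eq.~(\ref{criterion}) is a weighted mean of $d\gamma-1$ and $(d-1)/2$. Both are less than $d-1$, which settles $c\ge0$. For $c<0$, Bernoulli's inequality gives $q^2\le1+2d\ell\le E^{2d/(d+1)}\le\tau^{-M}$. Then Eq.~(\ref{Sb}) gives
\begin{equation}
\Sigma\ge d-1+\frac c{q^2}=\frac{\omega(1-\gamma)}{q^2}+(d-1)\left(1-\frac1{q^2}\right).
\end{equation}
By Eq.~(\ref{key}), $\omega(1-\gamma)-(d\gamma-1)=(\delta-d)(1-\gamma)>0$. So Eq.~(\ref{criterion}) holds at all temperatures.

\subsection{The Hypergeometric Profile}

In Eq.~(\ref{hyper}), Euler's integral gives $u(x)=\alpha\int_0^1y^{\alpha-1}f(xy)\,\dd y$, so $xu'=\alpha(f-u)$. It follows that $u=ha$ and $xu'/u=-(d-1)\gamma v/h$, in agreement with Eq.~(\ref{defs}). It also follows that $a=u-\varphi\,\partial_\varphi u$.

For $y<1$ the ratio $f(xy)/f(x)$ has positive $x$-derivative. So does $1/(1-v)=(u/f-\gamma)/(1-\gamma)$, and thus $v'>0$. Since $\partial_\varphi^2f>0$, we have $\partial_\varphi^2u>0$ for $\varphi\ge0$, and $\partial_\varphi a=-\varphi\,\partial_\varphi^2u$. The first identity in Eq.~(\ref{ident}) then gives the upper bound in Eq.~(\ref{pb}), and $v_2>0$. Also $v_1=(\alpha+\delta)/(d-1)$. At infinity $x^\alpha u$ has a positive limit, so $u/f$ is asymptotic to a multiple of $x^\delta$, with logarithmic derivative tending to $\delta$. This gives Eq.~(\ref{pc}). For $\alpha=0$, the function $v=1-f$ is increasing and strictly concave in $\varphi$, and Eq.~(\ref{profile}) is immediate.

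\section{Computation of $\rho_{\mathrm{dc}}$ with Disorder}\label{app:rho}

\subsection{Series Solution}

The static wave equation is
\begin{equation}
\left(\frac{b\psi'}{x^d}\right)'=\frac a{x^d}\left(k^2r_0^2+\frac B{x^2}\right)\psi.
\end{equation}
Put $\psi=\psi_0\Xi$. Using $b=b_0-\ell x^{d+1}h/I$ and Eq.~(\ref{B}), we get
\begin{equation}
\left(\frac{b\psi_0^2}{x^d}\Xi'\right)'=\left(k^2r_0^2\frac{a\psi_0^2}{x^d}+\frac\ell I\psi_0\zeta'\right)\Xi.
\end{equation}
Let $y=x/\xh$ and $p=k/k_T$, and define $\mathcal F_1=1/(h\Lambda\psi_0^2)$. The equation becomes $\partial_y(\mathcal A^{-1}\partial_y\Xi)=(p^2W_1+W_2)\Xi$, with the positive coefficients
\begin{equation}
\mathcal A=\frac{\mathcal F_1(x)/\mathcal F_1(\xh)}{y\,[1-\Lambda(\xh)/\Lambda(x)]},\qquad W_1=\frac{(a\psi_0^2)(x)}{y^d\,(a\psi_0^2)(\xh)},\qquad W_2=\frac{\xh\,(\psi_0\zeta')(x)}{(h\psi_0^2)(\xh)}.
\end{equation}
Let $\mathcal R(y,y')=\int_y^{y'}\mathcal A$. The regular solution with $\Xi(1)=1$ obeys
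\begin{equation}
\Xi(y)=1+\int_y^1\mathcal R(y,y')\,\big[p^2W_1(y')+W_2(y')\big]\,\Xi(y')\,\dd y'.
\end{equation}
Iterating, and setting $y_0=0$, we find
\begin{equation}
D(p)\equiv\Xi(0)=1+\sum_{n\ge1}\ \int\limits_{0<y_1<\cdots<y_n<1}\ \prod_{i=1}^n\mathcal R(y_{i-1},y_i)\big[p^2W_1(y_i)+W_2(y_i)\big]\,\dd y_i. \label{series}
\end{equation}
We prove convergence next. Since $D\ge1$, the regular solution always has a non-zero source, so there is no static normalizable mode. Normalizing the source gives $\psi_k(\rh)=r_0^{\nu_0}\psi_0(\xh)/D(p)$, and Eq.~(\ref{LSS}) becomes Eq.~(\ref{rho}).

\subsection{Uniform Bounds and Scaling Limits}

Below, $C$ and $\kappa$ denote positive constants independent of $\xh$. We use one elementary fact. If a positive continuous function $\mathcal F$ is asymptotic to a multiple of a positive power of $x$ at each of $0$ and $\infty$, then $\mathcal F(xy)\le Cy^\kappa\mathcal F(x)$ for all $x>0$ and $0<y\le1$.

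This applies to $\mathcal F_1$, whose powers are $d+1-2\nu_0$ and $\delta-2\nu$, and to $1/\Lambda$. For finite $z$ it also applies to $\mathcal F_2=x^2a/b_0$, whose powers are $2$ and $2d/(d-\theta)$. Moreover $-x\Lambda'/\Lambda$ is positive and continuous, with limits $d+1$ and $\delta$. So $1-\Lambda(\xh)/\Lambda(x)\ge\kappa(1-y)$. Therefore
\begin{equation}
\mathcal A(y)\le\frac{Cy^{\kappa-1}}{1-y},\qquad\mathcal R(0,y)\le C\lambda(y)\frac{\mathcal F_1(x)}{\mathcal F_1(\xh)},\qquad\lambda(y)\equiv1+|\log(1-y)|.
\end{equation}
The function $x\zeta'/(h\psi_0)$ is bounded, since it has the limits $\nu_0^2$ and $\nu^2$. Multiplying by $W_1$ and $W_2$, we obtain
\begin{equation}
\mathcal R(0,y)W_1\le\frac{C\lambda(y)}y\,\frac{\mathcal F_2(x)}{\mathcal F_2(\xh)},\qquad\mathcal R(0,y)W_2\le\frac{C\lambda(y)}y\,\frac{\Lambda(\xh)}{\Lambda(x)}. \label{dom}
\end{equation}
For finite $z$, both are bounded by the integrable function $C\lambda(y)y^{\kappa-1}$, for all $\xh$. For $z=\infty$ the same is true when $\xh$ is bounded above. Since $\mathcal R(y_{i-1},y_i)\le\mathcal R(0,y_i)$, the $n$th term of Eq.~(\ref{series}) is at most $[C(1+p^2)]^n/n!$. The series converges, and dominated convergence applies to it.

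As $\xh\to\infty$ at fixed $y$,
\begin{equation}
\mathcal A\to\frac{y^{\delta-2\nu-1}}{1-y^\delta},\qquad W_1\to y^{2\nu-d-\alpha},\qquad W_2\to\nu^2y^{2\nu-1}.
\end{equation}
As $\xh\to0$ the same limits hold with $(\alpha,\delta,\nu)$ replaced by $(0,d+1,\nu_0)$. These are the coefficients of Eq.~(\ref{limit}). For finite $z$, it follows that $D(p)$ is continuous on the compact interval $0\le\xh\le\infty$, with the stated end values.

The term of Eq.~(\ref{series}) with $d$ factors of $W_1$ and none of $W_2$ is also continuous and positive on this interval. So $D\ge1+p^{2d}/C$. This dominates the momentum integrals in Eqs.~(\ref{rho}) and (\ref{var}), which are therefore continuous and positive for $0\le\xh\le\infty$.

\section{Disorder when $z=\infty$}\label{app:inf}

Now $\mathcal F_2$ tends to a positive constant at infinity, and each $W_1$ integral grows like $L=\log\xh$. Put $p^2=\hat p^2/L$, and take $L\to\infty$ at fixed $\hat p$. Expand the product in Eq.~(\ref{series}). For each factor $W_2$ keep the variable $y$, for which the bound in Appendix~\ref{app:rho} still holds. For each factor $W_1$ use $\xi=-(\log y)/L$, so that $x=\mathrm e^{(1-\xi)L}$.

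The weight of a $W_1$ factor is at most $\hat p^2\,y\mathcal R(0,y)W_1\,\dd\xi$. For $L\ge1$, Eq.~(\ref{dom}) gives the integrable bound
\begin{equation}
y\mathcal R(0,y)W_1\le C\lambda(\mathrm e^{-\xi})\min\left(1,\mathrm e^{2(1-\xi)}\right).
\end{equation}
For fixed $0<\xi<1$ we have $x\to\infty$ and $y\to0$. Then $\mathcal R(0,y)\approx\mathcal F_1(x)/[(\delta-2\nu)\mathcal F_1(\xh)]$, and so $y\mathcal R(0,y)W_1\to1/(\delta-2\nu)$. For $\xi>1$ the limit is zero.

At almost every value of the integration variables, the $W_1$ points eventually lie to the left of all $W_2$ points. If $y_{i-1}$ is a $W_1$ point with $\xi<1$, the same asymptotics give $\mathcal R(y_{i-1},y_i)/\mathcal R(0,y_i)\to1$. By dominated convergence the two kinds of integral factorize. The ordered integral over $n$ points of type $W_1$ tends to $[\hat p^2/(\delta-2\nu)]^n/n!$, and the $W_2$ integrals reproduce the series at $p=0$. Summing,
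\begin{equation}
D\to D_0\exp\left(\frac{\hat p^2}{\delta-2\nu}\right),
\end{equation}
where $D_0=\Xi(0)$ for the solution of Eq.~(\ref{limit}) at $p=0$. That equation is hypergeometric in $y^\delta$, and Gauss's formula gives
\begin{equation}
\Xi={}_2F_1\left(\frac\nu\delta,\frac\nu\delta;1;1-y^\delta\right),\qquad D_0=\frac{\Gamma(1-2\nu/\delta)}{\Gamma(1-\nu/\delta)^2}.
\end{equation}
The term with $d$ factors of $W_1$ gives $D\ge1+\hat p^{2d}/C$ for large $L$. We may therefore take the limit inside the momentum integrals. They become Gaussian, and give Eqs.~(\ref{log}) and (\ref{varlog}).

\begin{thebibliography}{99}

\bibitem{charmousis} C. Charmousis, B. Gout\'eraux, B. S. Kim, E. Kiritsis and R. Meyer, ``Effective holographic theories for low-temperature condensed matter systems,'' arXiv:1005.4690.

\bibitem{ogawa} N. Ogawa, T. Takayanagi and T. Ugajin, ``Holographic Fermi surfaces and entanglement entropy,'' arXiv:1111.1023.

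\bibitem{huijse} L. Huijse, S. Sachdev and B. Swingle, ``Hidden Fermi surfaces in compressible states of gauge-gravity duality,'' arXiv:1112.0573.

\bibitem{dong} X. Dong, S. Harrison, S. Kachru, G. Torroba and H. Wang, ``Aspects of holography for theories with hyperscaling violation,'' arXiv:1201.1905.

\bibitem{goldstein} K. Goldstein, S. Kachru, S. Prakash and S. P. Trivedi, ``Holography of charged dilaton black holes,'' arXiv:0911.3586.

\bibitem{iizuka} N. Iizuka, N. Kundu, P. Narayan and S. P. Trivedi, ``Holographic Fermi and non-Fermi liquids with transitions in dilaton gravity,'' arXiv:1105.1162.

\bibitem{gr} S. S. Gubser and F. D. Rocha, ``Peculiar properties of a charged dilatonic black hole in $\mathrm{AdS}_5$,'' arXiv:0911.2898.

\bibitem{gao} C. J. Gao and S. N. Zhang, ``Dilaton black holes in de Sitter or anti-de Sitter universe,'' arXiv:hep-th/0411104.

\bibitem{ren} J. Ren, ``Analytic solutions of neutral hyperbolic black holes with scalar hair,'' arXiv:1910.06344.

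\bibitem{LS} A. Lucas and S. Sachdev, ``Conductivity of weakly disordered strange metals: from conformal to hyperscaling-violating regimes,'' arXiv:1411.3331.

\bibitem{fanlu} Z.-Y. Fan and H. L\"u, ``Charged black holes with scalar hair,'' arXiv:1507.04369.

\bibitem{huang} H. Huang, Z.-Y. Fan and H. L\"u, ``Static and dynamic charged black holes,'' arXiv:1908.07970.

\bibitem{andrade} T. Andrade and B. Withers, ``A simple holographic model of momentum relaxation,'' arXiv:1311.5157.

\bibitem{gouteraux} B. Gout\'eraux, ``Charge transport in holography with momentum dissipation,'' arXiv:1401.5436.

\bibitem{LSS} A. Lucas, S. Sachdev and K. Schalm, ``Scale-invariant hyperscaling-violating holographic theories and the resistivity of strange metals with random-field disorder,'' arXiv:1401.7993.

\bibitem{caldarelli} M. M. Caldarelli, A. Christodoulou, I. Papadimitriou and K. Skenderis, ``Phases of planar AdS black holes with axionic charge,'' arXiv:1612.07214.

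\bibitem{lucas} A. Lucas, ``Conductivity of a strange metal: from holography to memory functions,'' arXiv:1501.05656.

\bibitem{hh} S. A. Hartnoll and D. M. Hofman, ``Locally critical resistivities from umklapp scattering,'' arXiv:1201.3917.

\end{thebibliography}

\end{document}
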